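\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}

\title{A short proof of invariance for the signatures of Klein graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the signature invariants of Gille and Robert for 3-Hamiltonian Klein graphs are independent of the spanning foam. The proof expresses them through knot signatures and self-linking numbers. We end by applying this expression to a family of theta graphs containing the trefoil theta.
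\end{abstract}

\maketitle

\section{Introduction}

A knotted graph carries more information than the knots it contains: Kinoshita's theta graph \cite{Kin72} is knotted, although none of its three cycles is. Gille and Robert \cite{GR18} introduced signature invariants which detect this. Their invariants are defined for certain edge-colored trivalent graphs in $\Sph^3$, the 3-Hamiltonian Klein graphs. One chooses a foam $F\subset\BB^4$ bounded by the graph, and combines the signature of the $\ZZ_2\times\ZZ_2$-cover branched along $F$ with the normal Euler numbers of six surfaces. The main theorem of \cite{GR18} states that the results do not depend on $F$. Our purpose is to give a simpler proof of this theorem.

The construction is modeled on the work of Kauffman and Taylor \cite{KT76} and of Gordon and Litherland \cite{GL78} on knots. The proof in \cite{GR18} glues two foams and applies Novikov additivity and the $G$-signature theorem \cite{AS68} to the resulting closed cover. It then follows normal Euler numbers down a tower of double branched covers, which requires a study of immersed surfaces meeting the branch locus along circles. For three of the invariants, it also appeals to the invariance of the signatures of Gordon--Litherland and of Gilmer \cite{Gil92, Gil93}. Baker, Moore, O'Donnol and Taylor \cite{BMOT24} extend one of the invariants to all Klein graphs by the same method. We know of no other proof.

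We treat Euler numbers and signatures separately. We choose one normal vector field on the facets of each color, and count its zeros. Each of the six Euler numbers is a combination of these three counts, minus a self-linking number which depends only on the boundary. The counts cancel in all the invariants but one. The remaining invariant splits into three terms, each involving a single surface and a single involution, and these are handled by exhibiting a Lagrangian subspace. None of the signature theorems above is assumed, and no immersed surface appears.

The count of zeros and the resulting formula~\eqref{eq:delta} are, to our knowledge, new. Parallels of edges are lifted to double covers in the computations of \cite[Section~4]{GR18}, and also in \cite{AB21}. The lemmas on signatures are known statements, which we prove in full. Lemma~\ref{lem:split} and its use to obtain formula~\eqref{eq:sigma} come from \cite[Lemma~3.23 and Proposition~3.14]{GR18}. Lemma~\ref{lem:surface} is due to Gordon and Litherland. Lemma~\ref{lem:involution} is a very special case of the $G$-signature theorem, for which topological proofs were given by J\"anich and Ossa \cite{JO69}, Gilmer \cite{Gil81} and Gordon \cite{Gor86}. Our argument for it belongs to that tradition, and the device of cutting along an invariant hypersurface goes back at least to Browder and Livesay \cite{BL67}.

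Besides transversality and Poincar\'e duality, we use the transfer isomorphism, the existence of Seifert surfaces, and the fact that the double branched cover of a knot is a rational homology sphere.

\subsection{Structure of the paper}
Section~\ref{sec:covers} recalls the objects involved. The theorem is stated in Section~\ref{sec:invariants}, after a reminder on normal Euler numbers. Its proof occupies Sections~\ref{sec:signatures} and~\ref{sec:proof}. Section~\ref{sec:example} contains an example, on which nothing else depends.

\section{Klein covers}\label{sec:covers}

\subsection{Graphs and foams}
We work in the smooth category. Let $G=\{1,a,b,c\}$ be the group $\ZZ_2\times\ZZ_2$. We call $a$, $b$ and $c$ \emph{colors}, and the letters $i,j,k$ always denote the three colors in some order. Let $Y\subset\RR^2\times\{0\}\subset\RR^3$ be a tripod, made of three rays issuing from the origin.

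\begin{dfn}
A \emph{knotted Klein graph} is a finite trivalent graph $\Gamma\subset\Sph^3$, modeled on $(\RR^3,Y)$ at its vertices, whose edges are colored so that all three colors meet at each vertex. We write $\Gamma_i$ for the union of the closed edges of color $i$, and $\Gamma_{jk}=\Gamma_j\cup\Gamma_k$. The graph is \emph{3-Hamiltonian} if the three links $\Gamma_{jk}$ are knots.
\end{dfn}

\begin{dfn}
A \emph{spanning foam} for $\Gamma$ is a compact 2-complex $F\subset\BB^4$ which is the product of $\Gamma$ with an interval near $\Sph^3$, and which is locally either a surface or $\RR\times Y\subset\RR\times\RR^3$. The singular arcs and circles are the \emph{bindings}; they cut $F$ into \emph{facets}. The facets are colored, compatibly with $\Gamma$, so that all three colors meet along each binding. We write $F_i$ for the union of the closed facets of color $i$, and $F_{jk}=F_j\cup F_k$.
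\end{dfn}

Facets may be closed or non-orientable. Each $F_i$ is a compact surface, bounded by $\Gamma_i$ and the bindings.

Along a closed binding the colors prevent the facets from being permuted, and $\BB^4$ is orientable. So every binding $\beta$ has a neighborhood $\beta\times(\RR^3,Y)$. We fix the models at the vertices of $\Gamma$ once and for all, and extend them along the bindings of any given foam. (This may require reversing the last coordinate of $\RR^3$, which affects nothing below.)

\subsection{Covers and their quotients}
The \emph{Klein cover} $W_F$ is the $G$-cover of $\BB^4$ branched along $F$ in which a meridian of $F_i$ has monodromy $i$. It is a compact oriented 4-manifold. Above a binding it has coordinates $(t,u_a,u_b,u_c)\in\RR\times\RR^3$ in which $i$ acts on $\RR^3$ by the half-turn about the $u_i$-axis.

The meridians which survive in $G/\langle i\rangle$ are those of $F_j$ and $F_k$. Hence $W_F/i$ is the double cover of $\BB^4$ branched along $F_{jk}$. Its boundary $M_i$ is the double cover of $\Sph^3$ branched along $\Gamma_{jk}$. From now on $\Gamma$ is 3-Hamiltonian, so $M_i$ is a rational homology sphere \cite[p.~213]{Rol90}. Let
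\[
\wt F_i\subset W_F/i \qquad\text{and}\qquad \wt\Gamma_i\subset M_i
\]
be the preimages of $F_i$ and $\Gamma_i$. They are denoted by $\wt F_i^i$ and $\wt\Gamma_i^i$ in \cite{GR18}.

The surface $F_{jk}$ has a corner along the bindings. It is smoothed in the usual way, by turning the facets about the bindings until $F_j$ and $F_k$ make a flat angle. Near a binding we then have coordinates $(t,x,z)$, with $t$ running along the binding, $x\in\RR$ and $z\in\CC$, in which
\begin{equation}\label{eq:model}
F_j=\{x\ge 0,\ z=0\},\quad F_k=\{x\le 0,\ z=0\},\quad F_i=\{x=0,\ z\in\RR_{\ge0}\}.
\end{equation}
The covering $W_F/i\to\BB^4$ reads $(t,x,w)\mapsto(t,x,w^2)$. (In terms of the coordinates on $W_F$, one has $x=u_j^2-u_k^2$ and $w=u_i+2\sqrt{-1}\,u_ju_k$.) Thus $\wt F_i$ is given by $\{x=0,\ w\in\RR\}$. It is a properly embedded surface, with boundary the link $\wt\Gamma_i$.

\section{The signature invariants}

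\subsection{Normal Euler numbers}
Let $\Sigma$ be a compact surface, possibly non-orientable, in an oriented 4-manifold $W$. Let $s$ be a continuous section of its normal bundle with finitely many zeros, none of them on $\partial\Sigma$. The index of a zero is the local degree of $s$, computed with local orientations of $\Sigma$ and of the normal plane which together give the orientation of $W$. Let $Z(s)$ be the sum of the indices. Reversing the orientation of $W$ changes its sign. Since the normal bundle has rank two, $Z(-s)=Z(s)$.

\begin{dfn}
If $\Sigma$ is closed, its \emph{normal Euler number} is $e(\Sigma)=Z(s)$. If $\Sigma$ is properly embedded and $\partial W$ is a rational homology sphere, it is
\[
e(\Sigma)=Z(s)-\lambda(\partial\Sigma,s),
\]
where $\lambda(\partial\Sigma,s)$ is the sum, over the components $l$ of $\partial\Sigma$, of the rational linking number of $l$ with its parallel in the direction $s$.
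\end{dfn}

This is the definition used in \cite{GR18}. It is independent of $s$, because $Z(s)$ depends only on the homotopy class of the nowhere zero section $s|_{\partial\Sigma}$, and a full twist along a boundary component changes $Z$ and $\lambda$ by the same amount.

\subsection{The invariants}\label{sec:invariants}
For a spanning foam $F$, put
\[
e(F)=e(F_{ab})+e(F_{bc})+e(F_{ca}),\qquad
\wt e(F)=e(\wt F_a)+e(\wt F_b)+e(\wt F_c).
\]
We write $\sigma(W)$ for the signature of a compact oriented 4-manifold $W$.

\begin{thm}[{Gille--Robert \cite[Theorem~3.11]{GR18}}]\label{thm:main}
Let $F$ be a spanning foam for a 3-Hamiltonian knotted Klein graph $\Gamma$. The numbers
\begin{align*}
\sigma(\Gamma)&=\sigma(W_F)+\tfrac12e(F),\\
\wt\sigma(\Gamma)&=\sigma(W_F)+\tfrac12\wt e(F),\\
\delta(\Gamma)&=\tfrac12\wt e(F)-\tfrac12e(F),\\
\delta_{jk}(\Gamma)&=\tfrac14e(\wt F_j)+\tfrac14e(\wt F_k)-\tfrac12e(F_{jk})
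\qquad (jk=ab,\ bc,\ ca)
\end{align*}
depend only on $\Gamma$. The first is an integer and the others are rational.
\end{thm}

\begin{rmk}
In the arXiv version of \cite{GR18}, the formula for $\delta_{bc}$ has $\wt F_a^a$ in place of $\wt F_c^c$. This is a misprint: the quantity above is the one which is proved invariant and used there.
\end{rmk}

We will prove the theorem by computing these numbers from $\Gamma$. At a vertex, the three edges lie in a plane, which is oriented by the cyclic order $(a,b,c)$. Near the vertex, the \emph{turning vector} of an edge is the constant vector obtained from the direction of that edge by a positive quarter turn in this plane. Taking the product with a binding defines the turning vector of a facet near that binding. When the facets are turned about the binding, their turning vectors turn with them.

\begin{dfn}
A \emph{framing} of $\Gamma$ consists of a nowhere zero normal vector field $s_i$ along $\Gamma_i$, for each color $i$, which equals the turning vector near the vertices.
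\end{dfn}

Framings exist, since the edges are intervals. In the model~\eqref{eq:model}, the plane of the tripod has coordinates $x$ and $y=\operatorname{Re}z$. We read off the two facts on which the computation rests.
\begin{enumerate}
\item[(A)] The turning vectors of $F_j$ and $F_k$ are $\pm\partial_y$, with opposite signs.
\item[(B)] The turning vector of $F_i$ is $\pm\partial_x$. It lifts under $(t,x,w)\mapsto(t,x,w^2)$ to the field $\pm\partial_x$, which is normal to $\wt F_i$ and nowhere zero, even where $w=0$.
\end{enumerate}
The same holds for the edges at a vertex. So $s_j$ and $-s_k$ fit together into a normal field along the knot $\Gamma_{jk}\subset\Sph^3$, and $s_i$ lifts to a normal field $\wt s_i$ along the link $\wt\Gamma_i\subset M_i$. We set
\[
\lambda_{jk}=\lambda\bigl(\Gamma_{jk},\,s_j\cup(-s_k)\bigr)\in\ZZ,
\qquad
\lambda_i=\lambda(\wt\Gamma_i,\wt s_i)\in\mathbb{Q}.
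\]

For a properly embedded compact surface $S\subset\BB^4$, let $W_S$ be the double cover of $\BB^4$ branched along $S$. For a knot $K$, let $\sigma(K)$ be the integer $\sigma(W_S)$, where $S$ is a Seifert surface of $K$ pushed into $\BB^4$. Lemma~\ref{lem:surface} will show that the choice of $S$ is irrelevant. (This is the classical signature of $K$ \cite{KT76}, a fact we do not need.)

\begin{prop}\label{prop:formulas}
For every spanning foam $F$ and every framing of $\Gamma$,
\begin{align}
\sigma(W_F)+\tfrac12e(F)&=\sigma(\Gamma_{ab})+\sigma(\Gamma_{bc})+\sigma(\Gamma_{ca}),\label{eq:sigma}\\
\tfrac14e(\wt F_j)+\tfrac14e(\wt F_k)-\tfrac12e(F_{jk})&=\tfrac12\lambda_{jk}-\tfrac14\lambda_j-\tfrac14\lambda_k.\label{eq:delta}
\end{align}
\end{prop}

The proposition and the theorem are proved in Section~\ref{sec:proof}.

\subsection{Signatures and double branched covers}\label{sec:signatures}
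Homology and cohomology have real coefficients. The signature of $W$ is that of the cup product form $q$ on $H^2(W,\partial W)$. We recall the transfer isomorphism \cite[Chapter~III]{Bre72}: if a finite group acts smoothly on a compact manifold $W$, pull-back identifies the cohomology of the quotient pair with the invariant part of $H^*(W,\partial W)$. For the branched covers considered here, pull-back multiplies $q$ by the degree of the cover.

\begin{lem}\label{lem:split}
$\sigma(W_F)=\sigma(W_F/a)+\sigma(W_F/b)+\sigma(W_F/c)$.
\end{lem}

\begin{proof}
The group $G$ acts on $H^2(W_F,\partial W_F)$ by isometries, so this space is the orthogonal sum of the eigenspaces of the four characters of $G$. The eigenspace of the trivial character is $H^2(\BB^4,\Sph^3)=0$. The eigenspace of the character with kernel $\langle i\rangle$ is therefore the whole subspace fixed by $i$. This is $H^2(W_F/i,M_i)$ with its form doubled.
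\end{proof}

\begin{lem}\label{lem:involution}
Let $\tau$ be an orientation-preserving involution of a closed oriented 4-manifold $X$, whose fixed set is a surface $\Sigma$. The non-degenerate symmetric form $q_\tau(u,v)=q(u,\tau^*v)$ on $H^2(X)$ has signature $e(\Sigma)$.
\end{lem}

\begin{proof}
Consider first complex conjugation on $\CP^2$. It acts by $-1$ on $H^2$, so $q_\tau$ has signature $-1$. Its fixed set is $\RP^2$, and multiplication by $\sqrt{-1}$ maps the tangent bundle of $\RP^2$ onto the normal bundle. A basis of the form $(v_1,v_2,\sqrt{-1}\,v_1,\sqrt{-1}\,v_2)$ is negative, so $e(\RP^2)=-\chi(\RP^2)=-1$. With the opposite orientation of $\CP^2$, both numbers equal $+1$.

Near any fixed point, $\tau$ is $\operatorname{diag}(1,1,-1,-1)$. We can thus form equivariant connected sums at fixed points, gluing by the reflection in the first coordinate. The forms $q_\tau$ add orthogonally. The Euler numbers add too, because sections equal to the same non-zero constant near the two points glue without new zeros. After summing with copies of the two examples above, we may therefore assume that every component of $\Sigma$ has normal Euler number $0$. The normal bundle then has a nowhere zero section $s$. Indeed, on each component, enclose the zeros of a section in a disk; the section has degree $0$ on the boundary circle, so it can be redefined inside without zeros.

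Using an invariant metric, identify a neighborhood of $\Sigma$ with a normal disk bundle on which $\tau(v)=-v$. There, the function $f(v)=\langle s,v\rangle$ has no critical point and is odd, meaning that $f\circ\tau=-f$. Odd functions on $X\smallsetminus\Sigma$ are the sections of a real line bundle over the manifold $(X\smallsetminus\Sigma)/\tau$. By transversality, after shrinking the neighborhood, $f$ extends to an odd function on $X$ having $0$ as a regular value. This cuts $X$ into two compact manifolds $X_\pm=\{\pm f\ge0\}$ with common boundary, which are exchanged by $\tau$.

Let $L_\pm$ be the kernel of $H^2(X)\to H^2(X_\pm)$. Then $L_+$ is the image of $H^2(X,X_+)\cong H_2(X_-)$, so it consists of the Poincar\'e duals of the cycles of $X_-$. Hence its $q$-orthogonal is $L_-$, and its $q_\tau$-orthogonal is $\tau^*L_-=L_+$. A non-degenerate form for which some subspace is its own orthogonal has signature $0$, and $0=e(\Sigma)$.
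\end{proof}

\begin{lem}\label{lem:surface}
If $S\subset\BB^4$ is a properly embedded compact surface whose boundary is a knot $K$, then $\sigma(W_S)+\frac12e(S)=\sigma(K)$.
\end{lem}

\begin{proof}
Let $S'$ be a Seifert surface of $K$ pushed into $\BB^4$. Its normal vector in $\Sph^3$ gives a nowhere zero section with self-linking number $0$, so $e(S')=0$. Glue $(\BB^4,S)$ to $(-\BB^4,S')$ to obtain a closed surface $E\subset\Sph^4$. Gluing two normal sections which agree along $K$ gives
\[
e(E)=e(S)-e(S')=e(S).
\]
The double cover of $\Sph^4$ branched along $E$ is $X=W_S\cup_M(-W_{S'})$, where $M$ is the double branched cover of $K$. Since $H^1(M)=H^2(M)=0$, we have an orthogonal splitting $H^2(X)\cong H^2(X,M)\cong H^2(W_S,M)\oplus H^2(-W_{S'},M)$. So
\[
\sigma(X)=\sigma(W_S)-\sigma(K).
\]

Let $\tau$ be the covering involution of $X$, and $\Sigma$ its fixed set. The invariant part of $H^2(X)$ is $H^2(\Sph^4)=0$. Thus $\tau^*=-1$ and $q_\tau=-q$, and Lemma~\ref{lem:involution} gives $\sigma(X)=-e(\Sigma)$. Finally, the covering identifies $\Sigma$ with $E$ and is $w\mapsto w^2$ on the normal disks. It carries a normal section of $\Sigma$ to a normal section of $E$ with the same zeros and doubled indices, so $e(E)=2e(\Sigma)$. Altogether, $\sigma(W_S)-\sigma(K)=-\frac12e(S)$.
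\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
Lemma~\ref{lem:surface} gives $\sigma(W_F/i)+\frac12e(F_{jk})=\sigma(\Gamma_{jk})$. Summing over $i$ and applying Lemma~\ref{lem:split}, we obtain~\eqref{eq:sigma}.

For each color $i$, extend $s_i$ to a normal section of $F_i$ which equals the turning vector near the bindings and has finitely many zeros. This is possible because the two prescriptions agree near the vertices and are nowhere zero. Let $n_i=Z(s_i)$. The smoothing of corners takes place away from the zeros, so it does not affect $n_i$.

By (A), the sections $s_j$ and $-s_k$ fit together into a normal section of $F_{jk}$. Therefore
\[
e(F_{jk})=n_j+n_k-\lambda_{jk}.
\]
Away from the bindings, $F_i$ misses the branch locus of $W_F/i\to\BB^4$. There $s_i$ lifts to a normal section of $\wt F_i$, and each zero gives two zeros of the same index. By (B), the lift extends across the bindings without vanishing. Therefore
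\[
e(\wt F_i)=2n_i-\lambda_i.
\]
Substitute these values into the left-hand side of~\eqref{eq:delta}. The counts $n_j$ and $n_k$ cancel, and the right-hand side remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a framing of $\Gamma$. The right-hand sides of~\eqref{eq:sigma} and~\eqref{eq:delta} do not involve $F$, and they are unchanged when $\Gamma$ and its framing are moved by an ambient isotopy. The first is an integer and the second is rational. This settles the cases of $\sigma(\Gamma)$ and of the three $\delta_{jk}(\Gamma)$. The other two follow, since by definition $\delta=\delta_{ab}+\delta_{bc}+\delta_{ca}$ and $\wt\sigma=\sigma+\delta$.
\end{proof}

\section{An example}\label{sec:example}

Formula~\eqref{eq:delta} allows computations without any foam. Let $n>0$ be odd, and let $A\subset\Sph^3$ be a M\"obius band with unknotted core and $n$ positive half-twists. Let $\Gamma$ be the union of the torus knot $\partial A$ and a segment crossing the band. Give the segment the color $a$, and the two arcs of $\partial A$ the colors $b$ and $c$. We compute
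\[
\delta_{ab}+\delta_{ca}-\delta_{bc}=\tfrac12(\lambda_{ab}+\lambda_{ca}-\lambda_{bc}-\lambda_a).
\]

The turning vectors are tangent to $A$. They point out of the band at both ends of $\Gamma_b$, into the band at both ends of $\Gamma_c$, and to opposite sides of the segment at the two ends of $\Gamma_a$. So we may take $s_b$ and $s_c$ tangent to $A$, and let $s_a$ make one positive half-twist relative to $A$. Then $\lambda_{bc}=2n$. The knots $\Gamma_{ab}$ and $\Gamma_{ca}$ are isotopic in $A$ to the core, so $\lambda_{ab}=\lambda_{ca}=\frac{n+1}2$.

Cutting $\Sph^3$ along $A$ gives the exterior of the core. Let $\mu$ and $\ell$ be the meridian and longitude of the core. The manifold $M_a$ consists of two copies of this exterior, glued by an involution of the boundary torus which fixes $\partial A=2\ell+n\mu$ and reverses $\mu$. This involution sends $\ell$ to $\ell+n\mu$, so $M_a$ is the result of $n$-surgery on the core. The knot $\wt\Gamma_a$ is $\mu$. The framing given by $A$ lifts to the framing given by the torus, whose self-linking number in $M_a$ is $-\frac1n$. The half-twist of $s_a$ lifts to two half-twists, so $\lambda_a=1-\frac1n$. We conclude that
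\[
\delta_{ab}(\Gamma)+\delta_{ca}(\Gamma)-\delta_{bc}(\Gamma)=\frac{1-n^2}{2n}.
\]
For $n=3$ this is $-\frac43$. It agrees with the values $\delta_{ab}=\delta_{ca}=\frac43$ and $\delta_{bc}=4$ listed in \cite[Section~4]{GR18} for the trefoil theta graph.

\end{document}
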